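\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\let\phi=\varphi

\begin{document}
\title[The optimal rate in an ordered Tur\'an problem]{The optimal rate in an ordered Tur\'an problem for uniformly dense $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, and Schacht proved that for every $\eps>0$ there is an $\eta>0$ such that every large, ordered, weakly $(1/4+\eps,\eta)$-quasirandom $3$-uniform hypergraph contains a $K_4^{(3)-}$ whose apex is its first or its last vertex. Their $\eta$ comes from the hypergraph regularity lemma. We show that $\eta=\exp(-C/\sqrt\eps)$ suffices, even if only lower bounds on the edge distribution are assumed, and that under this assumption the bound is optimal up to the value of $C$. More precisely, the density that all $m$-sets of an $n$-vertex hypergraph must have in order to force such a copy is $1/4+\Theta(1/\log^2(n/m))$ whenever $\log^{17}n\le m\le n/2$. The same holds for every star $S_k$, with $((k-2)/(k-1))^2$ in place of $1/4$.
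\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal problems for uniformly dense hypergraphs}
All hypergraphs in this article are $3$-uniform. We identify a hypergraph with its edge set and write $e(U)$ for the number of edges inside a set $U$ of vertices. The \emph{density} of $U$ is $e(U)/\binom{|U|}3$. Erd\H os and S\'os~\cite{ES} asked which hypergraphs are forced when all large sets of vertices are dense.

\begin{dfn}
A hypergraph on $n$ vertices is \emph{$(d,\eta)$-dense} if $e(U)\ge d\binom{|U|}3-\eta n^3$ for every set $U$ of vertices. It is \emph{weakly $(d,\eta)$-quasirandom} if also $e(U)\le d\binom{|U|}3+\eta n^3$ for every $U$.
\end{dfn}

The \emph{star} $S_k$ consists of an \emph{apex}, $k$ further vertices, and all $\binom k2$ triples containing the apex. Thus $S_3=K_4^{(3)-}$. Glebov, Kr\'al', and Volec~\cite{GKV} used flag algebras to show that uniform density above $1/4$ forces $K_4^{(3)-}$. Reiher, R\"odl, and Schacht then proved the following stronger statement.

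\begin{thm}[\cite{RRS}]\label{thm:RRS}
For every $\eps>0$ there is an $\eta>0$ such that, for large $n$, every weakly $(1/4+\eps,\eta)$-quasirandom hypergraph on $[n]$ contains a $K_4^{(3)-}$ whose apex is its smallest or its largest vertex.
\end{thm}

They also noted that their method forces $S_k$ above the density
\[
d_k=\Bigl(\frac{k-2}{k-1}\Bigr)^2.
\]
Later work has concentrated on limiting densities. Lamaison~\cite{La} reduced their computation to a problem on palettes. The unordered problem for large stars was solved by Lamaison and Wu~\cite{LW}, and the range was extended by Lin and Zhou~\cite{LZ}. The tetrahedron was settled by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKL} and by Buci\'c~\cite{Bu}.

Here we ask how much uniformity Theorem~\ref{thm:RRS} needs. Its proof inherits the enormous constants of the hypergraph regularity lemma, and we know of no better bound in the literature. The certificate of~\cite{GKV} appears to give a polynomial dependence of $\eta$ on $\eps$, but it does not control the position of the apex.

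\subsection{The ordered problem}
Fix $k\ge3$. A hypergraph with a linearly ordered vertex set is \emph{admissible} if it contains no $S_k$ whose apex is its smallest or its largest vertex. The following two-sided version of a construction of R\"odl~\cite{Ro} shows that $d_k$ is the right density for this problem.

\begin{exmp}\label{ex:Pi}
Given two colourings $\phi$ and $\psi$ of the pairs of $[n]$ with $k-1$ colours, let $\Pi(\phi,\psi)$ consist of the triples $x<y<z$ with
\[
\phi_{xy}\ne\phi_{xz}\qquad\text{and}\qquad\psi_{xz}\ne\psi_{yz}.
\]
The link of any vertex is $(k-1)$-partite on the larger vertices, and also on the smaller ones. Hence $\Pi(\phi,\psi)$ is admissible. For independent random colourings, with high probability all sets of linear size have density $d_k+o(1)$.
\end{exmp}

We determine, up to a constant factor, by how much this example can be beaten on sets of a given size.

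\begin{thm}\label{thm:upper}
For every $k\ge3$ there is a constant $C$ such that for $3\le m\le n/2$ every admissible hypergraph on $[n]$ has a set of $m$ vertices of density at most
\[
d_k+\frac{C}{\log^2(n/m)}.
\]
\end{thm}

\begin{thm}\label{thm:lower}
For every $k\ge3$ there are $c>0$ and $n_0$ such that for $n\ge n_0$ and $\log^{17}n\le m\le n/2$ there is an admissible hypergraph on $[n]$ in which every set of at least $m$ vertices has density at least
\[
d_k+\frac{c}{\log^2(n/m)}.
\]
\end{thm}

For $k=3$ the next statement strengthens Theorem~\ref{thm:RRS}.

\begin{cor}\label{cor:eta}
For every $k\ge3$ there are $C',c'>0$ such that the following holds for all sufficiently small $\eps>0$.
\begin{enumerate}
\item If $\eta=\exp(-C'/\sqrt\eps)$ and $n\ge1/\eta$, then every $(d_k+\eps,\eta)$-dense hypergraph on $[n]$ contains an $S_k$ whose apex is its smallest or its largest vertex.
\item For $\eta=\exp(-c'/\sqrt\eps)$ this fails for all large $n$.
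\end{enumerate}
\end{cor}

\begin{proof}
For (1) put $m=\lfloor n\exp(-\sqrt{2C/\eps})\rfloor$. By Theorem~\ref{thm:upper}, an admissible hypergraph has an $m$-set of density at most $d_k+\eps/2$. This contradicts the assumption, since $\eta n^3<\frac\eps2\binom m3$ when $C'$ is large. For (2) put $\delta=\exp(-\sqrt{c/\eps})$ and $m=\lceil\delta n\rceil$. The hypergraph given by Theorem~\ref{thm:lower} is $(d_k+\eps,\delta^3)$-dense.
\end{proof}

\subsection*{Organisation}
The proof of Theorem~\ref{thm:upper} is a stability argument in the spirit of Simonovits~\cite{Si}, followed by an iteration. We show that a hypergraph of density at least $d_k$ on all $m$-sets resembles Example~\ref{ex:Pi} on somewhat larger sets, with a fixed accuracy. We then show that accuracy $p$ on all sets of one size implies accuracy $p/2$ on sets that are larger by a factor of $e^{O(1/p)}$. This factor comes from an inequality for matrices, which we prove in Section~\ref{sec:flat}. The start of the iteration is prepared in Section~\ref{sec:reg}, the only place where the regularity lemma is used. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Open problems are discussed in Section~\ref{sec:conc}.

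\subsection*{Notation}
We put $q=k-1$ and $\lambda=1-1/q$, so that $d_k=\lambda^2$. For $m\ge3$, a hypergraph is \emph{$m$-dense} if all sets of at least $m$ vertices have density at least $d_k$. We write $X<Y$ if every element of $X$ precedes every element of $Y$. Constants in $O(\cdot)$ depend only on $k$. Statements with $o(\cdot)$ refer to sequences of instances whose index we suppress. Averages over finite sets are denoted by $\EE$.

\section{Correlations of flat matrices}\label{sec:flat}

For a real matrix $F$ indexed by $X\times Y$, let $\|F\|_\square$ be the maximum of $|\EE_{x,y}F_{xy}f_xg_y|$ over all $f\colon X\to[-1,1]$ and $g\colon Y\to[-1,1]$. The norm of a submatrix $F_{A\times B}$ is defined by averaging over $A\times B$.

\begin{dfn}
A matrix $F$ with entries in $[-1,1]$ is \emph{$(p,m)$-flat} if $\|F_{A\times B}\|_\square\le p$ whenever $|A|,|B|\ge m$.
\end{dfn}

By averaging it suffices to check this for $|A|=|B|=m$. Let $F$ be $(p,m)$-flat, let $|B|\ge m$, and let $g\colon B\to[-1,1]$. Then
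\begin{equation}\label{eq:few}
|\EE_{y\in B}F_{xy}g_y|>p\quad\text{for fewer than $m$ elements $x\in X$,}
\end{equation}
because otherwise these elements would form a set $A$ violating the definition. Consequently
\begin{equation}\label{eq:square}
\EE_x\bigl(\EE_{y\in B}F_{xy}g_y\bigr)^2\le p\,\|F_{X\times B}\|_\square+m/|X|.
\end{equation}
The same statements hold for the transpose.

The usual counting lemma bounds the average of $F_{xy}F'_{yz}\kappa_{xz}$ by $\|F\|_\square$, and hence by $p$. We need a bound of order $p^2$, and this requires flatness on exponentially small sets. The proof combines an energy increment as in Frieze and Kannan~\cite{FK} with a weighted form of dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:corr}
For every $\xi\in(0,1)$ there is a $K$ with the following property. Let $0<p\le1$ and $|X|,|Y|,|Z|\ge me^{K/p}$. If $F$ on $X\times Y$ and $F'$ on $Y\times Z$ are $(p,m)$-flat, then every $\kappa\colon X\times Z\to[-1,1]$ satisfies
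\[
\bigl|\EE_{x,y,z}F_{xy}F'_{yz}\kappa_{xz}\bigr|\le2p^{3/2}\|F\|_\square^{1/2}+\xi p^2.
\]
\end{lemma}

\begin{proof}
Put $M=24/\xi$, let $K$ be large in terms of $M$, and set
\[
\tau=e^{-K/p},\qquad r=\lceil K/(2p)\rceil,\qquad N=\lceil M/p\rceil\le 2M/p.
\]
For a partition $\cP$ of $Z$, let $F'^{\cP}$ and $\kappa^\cP$ arise by averaging over the class of $z$. If $\cP$ has at most $2^r$ classes, then the classes of size less than $m$ cover at most a $2^r\tau$-fraction of $Z$. Applying~\eqref{eq:square} to the other classes gives
\begin{equation}\label{eq:energy}
\EE\bigl(F'^{\cP}\bigr)^2\le p^2+\tau+2^r\tau\le2p^2.
\end{equation}
We claim that some such partition satisfies
\begin{equation}\label{eq:weak}
\EE_y\bigl(\EE_z(F'-F'^{\cP})_{yz}\,g_z\bigr)^2\le2p^2/r\qquad\text{for all }g\colon Z\to[-1,1].
\end{equation}
If~\eqref{eq:weak} fails, then by convexity it fails for some $g$ with values $\pm1$. By the Cauchy--Schwarz inequality and orthogonality, splitting all classes according to $g$ raises the left side of~\eqref{eq:energy} by more than $2p^2/r$. Starting from the trivial partition, we therefore reach~\eqref{eq:weak} in fewer than $r$ steps.

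For each $z$, inequality~\eqref{eq:square} gives $\EE_y(\EE_xF_{xy}\kappa_{xz})^2\le p\|F\|_\square+\tau$. Together with~\eqref{eq:energy} this yields
\[
\bigl|\EE F_{xy}F'^{\cP}_{yz}\kappa_{xz}\bigr|\le\bigl(2p^2(p\|F\|_\square+\tau)\bigr)^{1/2}\le2p^{3/2}\|F\|_\square^{1/2}+\tfrac12\xi p^2.
\]
The rest of the average equals $2\EE F_{xy}h_{xy}$, where
\[
h_{xy}=\tfrac12\EE_z(F'-F'^{\cP})_{yz}\kappa_{xz}=\EE_zF'_{yz}\kappa'_{xz}\qquad\text{and}\qquad\kappa'=\tfrac12(\kappa-\kappa^\cP).
\]
By~\eqref{eq:weak} we have $\EE h^2\le p^3/K$. Since $|\kappa'|\le1$, we have $|h|\le1$ everywhere and, by~\eqref{eq:few}, $|h|\le p$ outside a $\tau$-fraction of the pairs. Hence
\begin{equation}\label{eq:taylor}
\EE\bigl|(1+h)^N-1-Nh\bigr|\le N^2e^{Np}\,\EE h^2+2^N\tau\le4M^2e^{2M}p/K+2^N\tau\le p.
\end{equation}
In particular, $\EE(1+h)^N\le1+N(p^3/K)^{1/2}+p\le3$.

Choose $z_1,\dots,z_N\in Z$ and $s_1,\dots,s_N\in\{\pm1\}$ independently and uniformly, and put
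\[
a_x=\prod_{i=1}^N(1+s_i\kappa'_{xz_i}),\qquad b_y=\prod_{i=1}^N(1+s_iF'_{yz_i}).
\]
These numbers lie in $[0,2^N]$, and the expectation of $a_xb_y$ is $(1+h_{xy})^N$. Flatness implies $|\EE F1_A1_B|\le p\,\EE1_A1_B+\tau$ for all $A\subseteq X$ and $B\subseteq Y$. We integrate this over the level sets of $a$ and $b$ and then take the expectation over the random choices. This gives
\[
\bigl|\EE F(1+h)^N\bigr|\le p\,\EE(1+h)^N+4^N\tau\le4p.
\]
Using~\eqref{eq:taylor} and $|\EE F|\le p$ we obtain $N|\EE Fh|\le6p$. Thus $2|\EE Fh|\le12p^2/M=\frac12\xi p^2$.
\end{proof}

\section{The regularity method}\label{sec:reg}

In this section we prove the following qualitative statement.

\begin{prop}\label{prop:stab}
If $H$ is an admissible $m$-dense hypergraph on $[n]$ and $n/m\to\infty$, then there are colourings $\phi$ and $\psi$ with $|H\setminus\Pi(\phi,\psi)|=o(n^3)$.
\end{prop}

We first need the mean square degree bound of~\cite[Section~2]{RRS} together with its case of equality. We follow the argument given there, but pass through an inequality of Caro--Wei type, as is done for palettes in~\cite{LW}. Adjacency in a graph is denoted by $\sim$, and convergence of laws means weak convergence.

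\begin{lemma}\label{lem:CW}
Let $\gamma_1,\dots,\gamma_N$ be independent random vertices of a finite $K_{q+1}$-free graph, where $N\to\infty$. Suppose that the laws of $D_{jl}=\PP(\gamma_j\sim\gamma_l\mid\gamma_l)$ converge, uniformly over $j<l$, to the law of a random variable $D$. Then $\EE D^2\le\lambda^2$, with equality only if $D=\lambda$ almost surely.
\end{lemma}

\begin{proof}
We prove $\EE\frac1{1-D}\le q$ by induction on $q\ge1$. Let $\theta$ be the maximum of the support of $D$. The case $\theta=0$ is clear and includes $q=1$. Let $\theta>0$.

For each $\theta'<\theta$, the expected number of $j$ with $D_{jN}>\theta'$ is linear in $N$. So there are a vertex $g$ and unboundedly many $j$ with $\PP(\gamma_j\sim g)\ge\theta-o(1)$. Passing to subsets and subsequences, we may assume that these probabilities converge uniformly to some $\theta^*\ge\theta$. Conditioned on $\gamma_j\sim g$, our random vertices lie in a $K_q$-free graph. By Ramsey's theorem we may assume that the corresponding variables $D^*_{jl}$ have a uniform limit $D^*$ as well.

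If $\gamma_l\sim g$, then $1-D_{jl}\ge\PP(\gamma_j\sim g)(1-D_{jl}^*)$. Moreover, $D_{jl}\le\theta+o(1)$ with probability $1-o(1)$. For $T>0$ and $\chi(u)=\min(T,1/u)$, the induction hypothesis therefore gives
\[
\EE\chi(1-D)\le\theta^*\,\EE\chi\bigl(\theta^*(1-D^*)\bigr)+(1-\theta^*)\chi(1-\theta)\le(q-1)+1.
\]
Letting $T\to\infty$ completes the induction. For $q\ge2$ and $0<u\le1$ we have
\[
\lambda^2+\frac{2\lambda}{q^2}\Bigl(\frac1u-q\Bigr)-(1-u)^2=\frac1u\Bigl(u-\frac1q\Bigr)^2(2\lambda-u)\ge0.
\]
Taking $u=1-D$ yields $\EE D^2\le\lambda^2$. Equality forces $u\in\{1/q,1\}$ and $\EE(1/u)=q$, whence $u=1/q$ almost surely.
\end{proof}

A \emph{system} on an ordered index set consists of a finite $K_{q+1}$-free graph $G$ and independent random pairs $(\alpha_{ij},\beta_{ij})\in V(G)^2$, one for each $i<j$. For $i<j<l$ we put
\[
D_{ijl}=\PP(\alpha_{ij}\sim\alpha_{il}\mid\alpha_{il}),\qquad D'_{ijl}=\PP(\beta_{jl}\sim\beta_{il}\mid\beta_{il}),\qquad t_{ijl}=\EE D_{ijl}D'_{ijl}.
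\]
So $t_{ijl}$ is the probability that both adjacencies hold.

\begin{lemma}\label{lem:system}
For every $\xi>0$ there is an $M$ with the following property. Suppose that a system on $\{0\}\cup J\cup L$, where $\{0\}<J<L$ and $|J|=|L|=M$, satisfies
\begin{equation}\label{eq:system}
\sum_{i<j<l\text{ in }S}(t_{ijl}-\lambda^2)\ge-|S|^2
\end{equation}
for every set $S$ of indices. Then $\EE(D'_{0jl}-\lambda)_+\le\xi$ for some $j\in J$ and $l\in L$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\gamma_1,\dots,\gamma_N$ be independent random vertices of $G$ with $N\to\infty$ and $\PP(\gamma_i\sim\gamma_j)\ge\lambda-o(1)$ for all $i\ne j$. Then, uniformly over $g\in V(G)$,
\begin{equation}\label{eq:obs}
\frac1N\sum_j\bigl(\PP(\gamma_j\sim g)-\lambda\bigr)_+=o(1).
\end{equation}
Otherwise there is a fixed $\eps>0$ such that $\PP(\gamma_j\sim g)\ge\lambda+\eps$ for unboundedly many $j$. Weight the vertices of $G$ by the average law of these $\gamma_j$. The edge density is then at least $\lambda-o(1)$, and the maximum degree $\Delta$ is at least $\lambda+\eps$. But Tur\'an's theorem, applied inside a largest neighbourhood, bounds the edge density by
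\[
2\Delta(1-\Delta)+\frac{q-2}{q-1}\Delta^2=\lambda-\frac{(\Delta-\lambda)^2}{\lambda}\le\lambda-\eps^2.
\]
This proves~\eqref{eq:obs}.

Now suppose that there are counterexamples with $M\to\infty$. By Ramsey's theorem and compactness, we may shrink $J$ and $L$, with their sizes still tending to infinity, so that the following holds. The law of $(D_{ijl},D'_{ijl})$ converges uniformly to that of some $(D_1,D_1')$ for $i,j,l\in J$, and to that of some $(D_2,D_2')$ for $i,j\in J$ and $l\in L$.

By~\eqref{eq:system} we have $\EE D_1D_1'\ge\lambda^2$. Let $a=\min J$ and $b=\max J$. Lemma~\ref{lem:CW} applies to the variables $\alpha_{aj}$ and, in reverse order, to the variables $\beta_{jb}$. With the Cauchy--Schwarz inequality it gives $D_1=D_1'=\lambda$. Next apply~\eqref{eq:system} to $s$ indices from $J$ and about $\nu s$ indices from $L$. Letting $s\to\infty$ and then $\nu\to0$ shows $\EE D_2D_2'\ge\lambda^2$.

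Fix $l\in L$. As $\EE D_1=\lambda$, we may use~\eqref{eq:obs} with $\gamma_j=\alpha_{aj}$ and $g=\alpha_{al}$, and we get $D_2\le\lambda$. Hence $\EE D_2'\ge\lambda$. So we may use~\eqref{eq:obs} again, with $\gamma_j=\beta_{jl}$ and $g=\beta_{0l}$. It shows that the average of $\EE(D'_{0jl}-\lambda)_+$ over $j\in J$ tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Fix $\xi>0$, take $M$ from Lemma~\ref{lem:system}, and let $\rho\ll\xi,1/M$. We use the regularity and counting lemmas for graphs (see~\cite{KS}). They provide a finite $K_{q+1}$-free graph $G=G(\rho)$ such that every $K_{q+1}$-free graph on at most $n$ vertices has a map to $G$ sending all but $\rho n^2$ edges to edges. Indeed, one may take the disjoint union of all possible reduced graphs.

Apply this to both sides of the link of every vertex. We obtain labels $\alpha(xy),\beta(xy)\in V(G)$ for $x<y$ such that all but $2\rho n^3$ edges $x<y<z$ of $H$ satisfy
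\begin{equation}\label{eq:compatible}
\alpha(xy)\sim\alpha(xz)\qquad\text{and}\qquad\beta(xz)\sim\beta(yz).
\end{equation}
Next apply the multicolour regularity lemma to the colouring $(\alpha,\beta)$, with a parameter that is small in terms of $\rho$ and $|V(G)|$. Start from a partition of $[n]$ into $\lceil1/\rho\rceil$ almost equal intervals. We get clusters $V_1,\dots,V_T$ of a common size $v$, numbered in the order of their intervals, where $T\ge1/\rho$ is bounded. Define a system on $[T]$ by giving $(\alpha_{ij},\beta_{ij})$ the law of the colour of a random pair in $V_i\times V_j$.

Call a triple $i<j<l$ \emph{good} if $V_i<V_j<V_l$, the three pairs are regular in all colours, and at most $\sqrt\rho\,v^3$ edges of $H$ in $V_i\times V_j\times V_l$ violate~\eqref{eq:compatible}. All but $O(\sqrt\rho\,T^3)$ triples are good. For a good triple, the counting lemma shows that $H$ has at most $(t_{ijl}+2\sqrt\rho)v^3$ edges in $V_i\times V_j\times V_l$. It also shows that at least $(\EE D_{ijl}-\sqrt\rho)v^3$ triples there satisfy $\alpha(xy)\sim\alpha(xz)$.

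Let $S$ be a set of at most $2M+1$ indices all of whose triples are good. The union of its clusters has density at least $\lambda^2$, and at most $|S|^2v^3/2$ of its triples meet a cluster twice. So~\eqref{eq:system} holds for $S$.

Suppose that at least $\xi T^3$ triples $i<j<l$ satisfy $\EE(D'_{ijl}-\lambda)_+>\xi$. Choose $i$, $j_1,\dots,j_M$, and $l_1,\dots,l_M$ in $[T]$ independently at random. By convexity, all $(i,j_a,l_b)$ are such triples with probability at least $\xi^{M^2}$. The probability of a repeated index, or of a triple that is not good, is $O(M^3\sqrt\rho)$. Some outcome therefore contradicts Lemma~\ref{lem:system}.

Since $t_{ijl}\le\lambda\,\EE D_{ijl}+\EE(D'_{ijl}-\lambda)_+$ and $H$ has density at least $\lambda^2$, the average of $\EE D_{ijl}$ is at least $\lambda-O(\xi)$. Let $G_x$ be the graph on $\{y\colon y>x\}$ in which $y$ and $z$ are adjacent if $\alpha(xy)\sim\alpha(xz)$. These graphs are $K_{q+1}$-free and have at least $(\lambda-O(\xi))\binom n3$ edges in total.

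By F\"uredi's theorem~\cite{Fu}, a $K_{q+1}$-free graph with $u$ vertices and $\lambda u^2/2-s$ edges can be made $q$-partite by deleting at most $s$ edges. Applying it to every $G_x$ yields a colouring $\phi$ for which only $O(\xi n^3)$ edges $x<y<z$ of $H$ have $\phi_{xy}=\phi_{xz}$. Reversing the order yields $\psi$. As $\xi$ was arbitrary, the proposition follows.
\end{proof}

\section{Embedding ordered stars}\label{sec:upper}

We identify the $q$ colours with the vertices of a regular simplex inscribed in the unit sphere of $\RR^{q-1}$. For colours $c$ and $c'$ we then have $1[c\ne c']=\lambda(1-\langle c,c'\rangle)$. We extend a colouring by $\phi_{xy}=0$ for $x\ge y$, and call its $q-1$ coordinate matrices its \emph{components}. A colouring is \emph{$(p,m)$-flat} if all its components are. For $x<y<z$, the indicator function of $\Pi(\phi,\psi)$ equals $d_k(1+Q_{xyz})$, where
\begin{equation}\label{eq:Q}
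Q_{xyz}=-\langle\phi_{xy},\phi_{xz}\rangle-\langle\psi_{xz},\psi_{yz}\rangle+\langle\phi_{xy},\phi_{xz}\rangle\langle\psi_{xz},\psi_{yz}\rangle.
\end{equation}

\begin{dfn}\label{def:str}
A set $U$ of $u$ vertices of $H$ is \emph{$p$-structured} if there are colourings $\phi$ and $\psi$ of its pairs such that
\begin{enumerate}
\item[(a)] $\sum_{x\in U}\bigl(\sum_{y\in U}F_{xy}f_y\bigr)^2\le p^2u^3$ for all $f\colon U\to[-1,1]$, whenever $F$ or its transpose is a component of $\phi$ or $\psi$,
\item[(b)] $|H[U]\,\triangle\,\Pi(\phi,\psi)|\le p^2u^3$, and
\item[(c)] $e(U)\le d_k\binom u3+p^2u^3$.
\end{enumerate}
\end{dfn}

By (a) all components satisfy $\|F\|_\square\le p$. We shall often assume
\begin{equation}\label{eq:regime}
0<p\le1\qquad\text{and}\qquad p\log(n/m)\to\infty.
\end{equation}
This implies $m/n=o(p^2)$. It also allows us to apply Lemma~\ref{lem:corr}, for any fixed $\xi$, to sets whose size is linear in $n$.

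We first derive Theorem~\ref{thm:upper} from three lemmas, which are stated and proved afterwards. Lemma~\ref{lem:glue} combines the colourings of small sets into flat colourings of the whole hypergraph. Lemma~\ref{lem:clean} removes almost all edges outside $\Pi(\phi,\psi)$ by recolouring, and Lemma~\ref{lem:improve} improves the accuracy.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We claim that there are $p_0\in(0,1)$ and $K$ such that the following holds for all $p\le p_0$.
\begin{itemize}
\item[$(*)$] If $H$ is an admissible $m$-dense hypergraph on $n\ge me^{K/p}$ vertices and all sets of $5m$ vertices are $p$-structured, then $V(H)$ is $(p/2)$-structured.
\end{itemize}
Otherwise there is a sequence of counterexamples satisfying $p\to0$ and~\eqref{eq:regime}. Let $V'$ arise by deleting the first $m$ and the last $m$ vertices. Apply Lemmas~\ref{lem:glue}, \ref{lem:clean}, and~\ref{lem:improve} in turn, the last two to $H[V']$ with a constant multiple of $p$ in place of $p$. They show that $V'$ is $o(p)$-structured. As $m=o(p^2n)$, an arbitrary extension of the colourings shows that $V(H)$ is $o(p)$-structured. This contradiction proves $(*)$.

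Now let $H$, $m$, and $n$ be as in the theorem. A random $m$-subset of a set has the same expected density as that set. So we may assume that $H$ is $m$-dense, and it suffices to bound the density of $H$.

All colourings are $(1,m)$-flat. Hence Proposition~\ref{prop:stab} and Lemma~\ref{lem:improve} with $p=1$ yield an integer $K_0=K_0(k)$ such that all sets of at least $m_0=K_0m$ vertices are $p_0$-structured. Put
\[
p_j=2^{-j}p_0\qquad\text{and}\qquad m_{j+1}=m_j\lceil e^{K/p_j}\rceil.
\]
By induction, using $(*)$ with $m_j$ in place of $m$, all sets of at least $m_j$ vertices are $p_j$-structured. Moreover, $\log(m_{j+1}/m)=O(1/p_j)$.

If $n<m_0$, the theorem holds for large $C$. Otherwise choose $j$ with $m_j\le n<m_{j+1}$. Then $p_j=O(1/\log(n/m))$, and by Definition~\ref{def:str}(c) the density of $H$ is at most $d_k+O(p_j^2)$.
\end{proof}

\subsection{Combining local colourings}
We record a property of the links of $\Pi=\Pi(\phi,\psi)$. Suppose that the components of $\psi$ satisfy $\|F_{B\times B}\|_\square=O(p)$. Let $S,T\subseteq B$ lie to the right of a vertex $x$, and let $y\mapsto\phi_{xy}$ take different constant values on $S$ and on $T$. For $y\in S$ and $z\in T$, the indicator of $xyz\in\Pi$ is $\lambda(1-\langle\psi_{xz},\psi_{yz}\rangle-\langle\psi_{xy},\psi_{zy}\rangle)$. Therefore
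\begin{equation}\label{eq:link}
\bigl|\{(y,z)\in S\times T\colon xyz\in\Pi\}\bigr|=\lambda|S||T|+O(p|B|^2).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $p\to0$. Suppose that $H$ has at least $5m$ vertices and that all sets of $5m$ vertices are $p$-structured. Let $V'$ arise by deleting the first $m$ and the last $m$ vertices. Then there are $(O(p),m)$-flat colourings $\phi$ and $\psi$ on $V'$ such that every set of $3m$ vertices of $V'$ contains $O(p^2m^3)$ triples of $H\,\triangle\,\Pi(\phi,\psi)$.
\end{lemma}

\begin{proof}
Let $W'$ and $W$ consist of the first and of the last $m$ vertices. For $x\in V'$, choose a $q$-colouring $\sigma_x$ of $W$ that minimises the number of monochromatic edges in the link of $x$. For $x<y$ in $V'$, let $\phi_{xy}$ be a colour that $\sigma_x$ uses least often on $\{w\in W\colon xyw\in H\}$. Define $\psi$ symmetrically, using $W'$.

Fix $U\subseteq V'$ with $|U|=3m$. Let $\phi'$ and $\psi'$ witness that $W'\cup U\cup W$ is $p$-structured, and let $\cD'$ be the symmetric difference in Definition~\ref{def:str}(b). We show that there are permutations $\pi_x$ of the colours with
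\begin{equation}\label{eq:agree}
\phi_{xy}=\pi_x(\phi'_{xy})\quad\text{for all but $O(p^2m^2)$ pairs $x<y$ in $U$.}
\end{equation}
Let $\alpha>0$ be small in terms of $q$. For $x\in U$ and a colour $c$, put $A_c=\{w\in W\colon\phi'_{xw}=c\}$. By (a) and (b), all but $O(p^2m)$ vertices $x\in U$ lie in at most $\alpha m^2$ triples of $\cD'$ and satisfy $|A_c|\ge m/(2q)$ for all $c$. Fix such an $x$.

The link of $x$ has at most $\alpha m^2$ edges inside the sets $A_c$. So it has at most $\alpha m^2$ edges inside the classes of $\sigma_x$. By~\eqref{eq:link}, every class $S$ of $\sigma_x$ therefore satisfies $|S\cap A_c||S\cap A_{c'}|\le6\alpha m^2$ for $c\ne c'$. Thus $S$ meets at most one $A_c$ in more than $3\sqrt\alpha\,m$ vertices. Conversely, every $A_c$ is met in this way by some class. Hence there is a permutation $\pi_x$ with $\sigma_x(w)=\pi_x(\phi'_{xw})$ for all but $3q^2\sqrt\alpha\,m$ vertices $w\in W$.

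For $y\in U$ with $y>x$ and for $c\ne\phi'_{xy}$, the number of $w\in A_c$ with $xyw\in\Pi(\phi',\psi')$ is
\[
\lambda\sum_{w\in A_c}\bigl(1-\langle\psi'_{xw},\psi'_{yw}\rangle\bigr).
\]
By (a), this is at least $m/(5q)$ for all but $O(p^2m)$ vertices $y$. For $c=\phi'_{xy}$ there is no such $w$. Finally, all but $O(p^2m^2)$ pairs lie in at most $\alpha m$ triples of $\cD'$. For the pairs not excluded so far, the least used colour is $\pi_x(\phi'_{xy})$. This proves~\eqref{eq:agree}.

The symmetric statement holds for $\psi$, with permutations depending on the larger vertex. Such permutations do not change $\Pi(\phi',\psi')$, so $U$ contains $O(p^2m^3)$ triples of $H\,\triangle\,\Pi(\phi,\psi)$. To check flatness, place two given $m$-sets in a common set $U$ and split the rows according to $\pi_x$. Every permutation of the colours extends to an orthogonal map. So (a) and~\eqref{eq:agree} bound the norm of each component of $\phi$ by $O(p)$. The argument for $\psi$ is symmetric.
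\end{proof}

\subsection{Recolouring exceptional pairs}

\begin{lemma}\label{lem:clean}
Assume $p\to0$ and~\eqref{eq:regime}. Let $H$ be admissible with $n$ vertices, and let $\phi$ and $\psi$ be $(p,m)$-flat. Suppose that every set of $3m$ vertices contains at most $p^2m^3$ triples of $\cD=H\,\triangle\,\Pi(\phi,\psi)$. Then there are $(O(p),m)$-flat colourings $\phi^*$ and $\psi^*$ with $|H\setminus\Pi(\phi^*,\psi^*)|=o(p^2n^3)$.
\end{lemma}

\begin{proof}
By averaging, $\cD$ has density $O(p^2)$ in every product of three sets of size at least $m$. Let $W$ consist of the last $m$ vertices. Call a pair $xy$ \emph{heavy} if $xyw\in\cD$ for at least $m/(10q)$ vertices $w\in W$. The heavy pairs have density $O(p^2)$ in every product of two sets of size at least $m$. It follows that all but $O(m)$ vertices $x$ lie in $O(p^2n)$ heavy pairs, in $O(p^2n^2)$ triples of $\cD$, and in $O(p^2m^2)$ triples of $\cD$ whose other two vertices are in $W$. We call these vertices \emph{normal}.

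Let $x$ be normal, and let $B$ be either $W$ or $V(H)$. By~\eqref{eq:link} and the counting lemma for graphs, we have the following.
\begin{itemize}
\item[$(**)$] If $S_1,\dots,S_j\subseteq B$ lie to the right of $x$, have size $\Omega(|B|)$, and belong to different colour classes of $y\mapsto\phi_{xy}$, then they span a $K_j$ in the link of $x$ in $H$.
\end{itemize}

Let $xy$ be a heavy pair with $x<y$ and $x$ normal. For each colour $c$ put
\[
N_c=\{z>x\colon xyz\in H,\ \phi_{xz}=c\}.
\]
As $H$ is admissible, these sets span no $K_q$ in the link of $x$. By $(**)$ the smallest of them has size $o(n)$, uniformly in $x$ and $y$. Let $\phi^*_{xy}$ be its colour. For all other pairs put $\phi^*_{xy}=\phi_{xy}$. Only heavy pairs have changed, so $\phi^*$ is $(O(p),m)$-flat.

We count the edges $x<y<z$ of $H$ with $\phi^*_{xy}=\phi^*_{xz}$. There are $O(mn^2)$ triples in which $x$ is not normal or $z\in W$, and we ignore them. In $O(p^4n^3)$ of the remaining edges both $xy$ and $xz$ are heavy. By the choice of $\phi^*$, exactly one of these pairs is heavy in $O(p^2n^2)\cdot o(n)$ of them.

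Suppose that neither pair is heavy, so that $\phi_{xy}=\phi_{xz}$. Apply~\eqref{eq:few} successively to $x$, $y$, and $z$. For all but $O(mn^2)$ triples and for every colour $c$, we get
\[
\bigl|\{w\in W\colon\phi_{xw}=c,\ \psi_{yw}\ne\psi_{xw},\ \psi_{zw}\ne\psi_{xw}\}\bigr|=\bigl(\lambda^2/q+O(p)\bigr)m.
\]
If $c\ne\phi_{xy}$, these vertices satisfy $xyw,xzw\in\Pi(\phi,\psi)$. As $\lambda^2\ge1/4$ and neither pair is heavy, at least $m/(30q)$ of them satisfy $xyw,xzw\in H$. By $(**)$, the common neighbours of $y$ and $z$ in $W$ then span a $K_{q-1}$ in the link of $x$. Admissibility gives $xyz\notin H$.

Altogether $o(p^2n^3)$ edges have $\phi^*_{xy}=\phi^*_{xz}$. We obtain $\psi^*$ from the original colourings by the symmetric procedure.
\end{proof}

\subsection{Improving the accuracy}
The first two terms in~\eqref{eq:Q} punish any bias of $\phi$ and $\psi$. We use Lemma~\ref{lem:corr} to show that the third term cannot make up for this on all subsets.

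\begin{lemma}\label{lem:improve}
Assume~\eqref{eq:regime}. Let $H$ be $m$-dense with $n$ vertices, and let $\phi$ and $\psi$ be $(p,m)$-flat colourings with $|H\setminus\Pi(\phi,\psi)|=o(p^2n^3)$. Then $V=V(H)$ is $o(p)$-structured.
\end{lemma}

\begin{proof}
The sum of $Q$ over the triples in any set is at least $-o(p^2n^3)$. Taking random subsets, we get
\begin{equation}\label{eq:weights}
\sum_{x<y<z}Q_{xyz}w_xw_yw_z\ge-o(p^2n^3)\qquad\text{for all }w\colon V\to[0,1].
\end{equation}
We also need a crude bound. Let $A$, $B$, $C$ have linear size, where $A=B$ or $A<B$, and $B=C$ or $B<C$. Then
\begin{equation}\label{eq:crude}
\sum_{\substack{(x,y,z)\in A\times B\times C\\ x<y<z}}Q_{xyz}=O\bigl(p^2|A||B||C|\bigr).
\end{equation}
Indeed, if $B<C$ the first term of~\eqref{eq:Q} sums to $-\sum_{x\in A}\langle\sum_{y\in B}\phi_{xy},\sum_{z\in C}\phi_{xz}\rangle$. If $B=C$ it sums to half of this, up to $O(n^2)$. In both cases~\eqref{eq:square} applies, and the second term is symmetric. The third term vanishes unless $x<y<z$. Expanded in coordinates, it is a sum of expressions covered by Lemma~\ref{lem:corr}.

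Our main claim is that every component $F$ of $\phi$ or $\psi$ satisfies
\begin{equation}\label{eq:claim}
\|F\|_\square=o(p).
\end{equation}
By symmetry it suffices to treat $\phi$. Suppose that $\|F\|_\square/p$ is bounded away from zero along a subsequence. Split $V$ into a large but bounded number of almost equal intervals. By flatness, the diagonal blocks contribute at most $\|F\|_\square/2$. So there are sets $X<Y$ with $|\sum_{X\times Y}F_{xy}|=\Omega(pn^2)$. As this sum is at most $p|X||Y|+mn$, both sets have linear size. Thus, for a constant $c>0$ and a signed coordinate vector $e$, the mean of $\langle\phi_{xy},e\rangle$ on $X\times Y$ is at least $3cp$.

Choose constants
\[
1/\Lambda\ll1/r\ll\xi\ll t\ll c,1/q.
\]
Put $Y_0=X$. After discarding fewer than $r$ vertices, split $Y$ into sets $Y_1<\dots<Y_r$ of equal size. We now pass to subsets on which all pairs are regular at the scale $p$; the argument is a variant of that in~\cite{DLR}. For sets $A_i\subseteq Y_i$ of size at least $m$, let $a_{ij}$ and $b_{ij}$ be the means of $\phi/p$ and $\psi/p$ on $A_i\times A_j$. These vectors lie in $[-1,1]^{q-1}$. Choose $A_0,\dots,A_r$ so as to maximise
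\[
\Lambda\sum_{j=1}^r\langle a_{0j},e\rangle+\sum_{0\le i<j\le r}\bigl(|a_{ij}|^2+|b_{ij}|^2\bigr)+\xi^4\sum_{i=0}^r\log\frac{|A_i|}{|Y_i|}.
\]
Comparison with the choice $A_i=Y_i$ shows that all $A_i$ have linear size and that $\sum_j\langle a_{0j},e\rangle\ge2cr$.

Split $A_i$ and $A_j$ into two parts each, of relative sizes between $1/5$ and $4/5$. Average the above expression over the four resulting choices, weighted by their sizes. The linear term is preserved, the squares do not decrease, and the last term drops by at most $4\xi^4$. By maximality, the new values of $(a_{ij},b_{ij})$ have variance at most $4\xi^4$. So each of them differs from the old value by $O(\xi^2)$. Every function with values in $[1/4,3/4]$ is a convex combination of indicators of such parts, and $f=4((\frac12+\frac f4)-\frac12)$. Consequently,
\begin{equation}\label{eq:regular}
\text{on $A_i\times A_j$, all components of $\phi-pa_{ij}$ and $\psi-pb_{ij}$ have $\|\cdot\|_\square=O(\xi^2p)$.}
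\end{equation}

We deduce that for $i<j<l$ the mean of $Q$ on $A_i\times A_j\times A_l$ is at most
\begin{equation}\label{eq:mean}
p^2\bigl(-\langle a_{ij},a_{il}\rangle-\langle b_{il},b_{jl}\rangle+|a_{ij}||b_{jl}|+O(\xi)\bigr).
\end{equation}
For the first two terms of~\eqref{eq:Q} this follows from~\eqref{eq:regular} and~\eqref{eq:few}. In the third term we first replace $\phi_{xy}$ by $pa_{ij}$. The components of $(\phi-pa_{ij})/2$ are $(p,m)$-flat, so by Lemma~\ref{lem:corr} and~\eqref{eq:regular} the error is $O(\xi p^2)$. We then replace $\psi_{yz}$ by $pb_{jl}$. By~\eqref{eq:regular}, applied for each fixed $x$, the error is $O(\xi^2p^2)$. As colours are unit vectors, \eqref{eq:mean} follows.

At least $cr$ indices $j$ satisfy $|a_{0j}|\ge c$. By Ramsey's theorem, there is a set $J$ of $\lceil1/\xi\rceil$ of them and there are vectors $a_0$, $a$, $b$ with $|a_0|\ge c$ such that
\[
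a_{0j}=a_0+O(\xi),\qquad a_{ij}=a+O(\xi),\qquad b_{ij}=b+O(\xi)
\]
for all indices $i<j$ from $J$, the first equation holding for every $j\in J$. Let $\mu$ be the average of the uniform probability measures on the sets $A_j$ with $j\in J$, and let $\nu$ be the uniform one on $A_0$. We apply~\eqref{eq:weights} to suitable multiples of $\mu$ and of $\mu+t\nu$. Triples in three different sets are bounded by~\eqref{eq:mean}, and the others by~\eqref{eq:crude}.

For $\mu$ we get $-|a|^2-|b|^2+|a||b|\ge-O(\xi)$, whence $|b|=O(\sqrt\xi)$. For $\mu+t\nu$ we sort the triples by the number of their vertices in $A_0$ and get
\[
0\le O(\xi)+\tfrac t2\bigl(-c^2+O(\sqrt\xi)\bigr)+O(t^2).
\]
This contradicts $\xi\ll t\ll c$ and proves~\eqref{eq:claim}.

Condition (a) of Definition~\ref{def:str}, with $o(p)$ in place of $p$, now follows from~\eqref{eq:square}. Summed over all triples, the first two terms of~\eqref{eq:Q} are at most $O(n^2)$. The third is $o(p^2n^3)$ by Lemma~\ref{lem:corr} and~\eqref{eq:claim}. Hence $|\Pi(\phi,\psi)|\le d_k\binom n3+o(p^2n^3)$. Together with $|H|\ge d_k\binom n3$ and the bound on $|H\setminus\Pi(\phi,\psi)|$, this gives (b) and (c).
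\end{proof}

\section{A construction}\label{sec:lower}

To prove Theorem~\ref{thm:lower} we place the vertices in a high-dimensional cube and bias the colourings in Example~\ref{ex:Pi} according to inner products. Geometric constructions in Ramsey--Tur\'an theory go back to Bollob\'as and Erd\H os~\cite{BE}. Here, in dimension $N$, the third term of~\eqref{eq:Q} gains about $N^{-1/2}$, while on sets of measure $e^{-L}$ the first two terms lose only about $L^2/N$.

Let $\Omega=\{\pm1\}^N$ and $\theta=N^{-1/2}$. For $x,y\in\Omega$ put
\[
g_{xy}=\frac15\operatorname{Im}\prod_{j=1}^N(1+\mathrm i\theta x_jy_j)=\frac15\sum_{j\text{ odd}}(-1)^{(j-1)/2}\theta^jP_j(x,y),
\]
where $P_j(x,y)=\sum_{|S|=j}\prod_{i\in S}x_iy_i$. We have $|g_{xy}|\le\sqrt e/5<1/3$.

Let $\chi$ take the values $1$ and $-1$ on two of the colours, and $0$ on the others. Suppose that every vertex has a \emph{type} in $\Omega$. Independently for all pairs of vertices, we give a pair with types $x$ and $y$ the colours $(\phi,\psi)=(c,c')$ with probability
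\[
q^{-2}\bigl(1+g_{xy}(\chi(c)+\chi(c')+\chi(c)\chi(c'))\bigr).
\]
These numbers are nonnegative and sum to $1$. Each of the two colours of the pair differs from a given colour $c$ with probability $\lambda(1-g_{xy}\chi(c)/(q-1))$. Conditioning on the outer pair shows that an increasing triple with types $x$, $y$, $z$ belongs to $\Pi(\phi,\psi)$ with probability
\[
h(x,y,z)=d_k\bigl(1-v\,g_{xy}g_{xz}-v\,g_{xz}g_{yz}+v^2g_{xy}g_{xz}g_{yz}\bigr),\qquad v=\frac2{q(q-1)}.
\]

\begin{lemma}\label{lem:cube}
There is a constant $B=B(k)$ with the following property. Let $L\ge2$, $N=\lceil BL^4\rceil$, and $\eps=d_kv^2\theta/5000$. If $X,Y,Z\subseteq\Omega$ have measure at least $e^{-L}$, then the mean of $h$ on $X\times Y\times Z$ is at least $d_k+20\eps$.
\end{lemma}

\begin{proof}
All sets carry their uniform probability measures. The hypercontractive inequality~\cite[Theorem~9.21]{OD} states that $\|f\|_L\le(L-1)^{j/2}\|f\|_2$ for polynomials $f$ of degree at most $j$ on $\Omega$. Thus
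\[
\EE_Xf^2\le\bigl(\EE_X|f|^L\bigr)^{2/L}\le e^2L^j\|f\|_2^2.
\]
Now $P_j$ is the kernel of the orthogonal projection onto level $j$. So, as an operator from $L^2(Y)$ to $L^2(X)$, it has norm at most $e^2L^j$. Put $g'_{xy}=\theta\langle x,y\rangle/5$. Between any two of our three sets, the operator norms satisfy
\begin{equation}\label{eq:op}
\|g\|=O(L\theta)\qquad\text{and}\qquad\|g-g'\|=O(L^3\theta^3).
\end{equation}
In particular, the means of $g_{xy}g_{xz}$ and $g_{xz}g_{yz}$ are $O(L^2\theta^2)$.

Write $\EE_{x\in X}xx^{\mathsf T}=I+\Delta_X$. The matrix $\Delta_X$ has zero diagonal, and its squared Frobenius norm is $2\EE_{X\times X}P_2\le2e^2L^2$. Therefore
\[
\EE g'_{xy}g'_{xz}g'_{yz}=\frac{\theta^3}{125}\operatorname{tr}\bigl((I+\Delta_X)(I+\Delta_Y)(I+\Delta_Z)\bigr)=\frac\theta{125}+O(L^3\theta^3).
\]
In the same way $\EE(g'_{xy})^2=\theta^2(N+O(L^2))/25\le1$.

Replace the three factors $g'$ by $g$, one at a time. Each error is at most $\|g-g'\|$ times two Hilbert--Schmidt norms, both of which are at most $1$. By~\eqref{eq:op}, the mean of $h$ is at least $d_k(1+v^2\theta/125-O(L^2\theta^2))$. Since $L^2\theta\le B^{-1/2}$, the lemma follows for large $B$.
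\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=B'\log(n/m)$, and take $N$ and $\eps=\Theta(L^{-2})$ from Lemma~\ref{lem:cube}. We choose the constant $B'$ so large that $e^{-L}\le\eps^2m/(100n)$. Put $r=\lceil1/\eps\rceil$ and $m'=\lfloor m/r\rfloor\ge\eps m/2$. Choose the types of the $n$ vertices independently and uniformly.

We extend $h$ to probability measures on $\Omega$ by averaging. Consider the functions on $\Omega$ that arise from $h$ by inserting probability measures in two of the three arguments. By Hoeffding's inequality, each of them is uniformly within $\eps$ of an average over $\lceil2N/\eps^2\rceil$ sampled pairs. These averages form a family $\cF$ with $\log|\cF|=O(N^2/\eps^2)=O(L^{12})$.

For $f\in\cF$, let $A_f$ consist of $\lceil e^{-L}2^N\rceil$ points at which $f$ is smallest. The expected number of vertices with type in $A_f$ is at most $\eps m'/25$. By Chernoff's inequality, there are more than $\eps m'$ such vertices with probability at most $2^{-\eps m'}$. We have $\eps m'=\Omega(m/L^4)$, $L=O(\log n)$, and $m\ge\log^{17}n$. So we can fix the types such that this happens for no $f\in\cF$.

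Now every set $X$ of at least $m'$ vertices satisfies $\EE_Xf\ge\EE_{A_f}f-\eps$ for all $f\in\cF$. Hence, whatever the other two arguments of $h$ are, the type distribution of $X$ can be replaced by the uniform measure on some $A_f$ while increasing $h$ by at most $3\eps$. We do this three times and apply Lemma~\ref{lem:cube}. It follows that $h$ has mean at least $d_k+11\eps$ on any three sets of at least $m'$ vertices.

Split a given $m$-set into $r$ consecutive parts of almost equal size. At most a $3\eps$-fraction of its triples meet a part twice. So its expected density in $\Pi(\phi,\psi)$ is at least $d_k+8\eps$. The colours of one pair affect this density by at most $3/\binom m2$. By the bounded differences inequality, it is less than $d_k+\eps$ with probability at most $\exp(-\eps^2m^2)<n^{-m}$. Thus for some colourings all $m$-sets, and hence all larger sets, have density at least $d_k+\eps$. The hypergraph $\Pi(\phi,\psi)$ is admissible by Example~\ref{ex:Pi}.
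\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Weakly quasirandom hypergraphs}
Part (1) of Corollary~\ref{cor:eta} applies in particular to weakly quasirandom hypergraphs. We have proved its optimality only for $(d,\eta)$-dense hypergraphs, since the construction in Section~\ref{sec:lower} does not come with equally precise upper bounds on the densities of subsets. The two hypotheses lead to the same limiting densities (see~\cite{RRS}), but they may lead to different rates.

\begin{quest}
Does Theorem~\ref{thm:RRS} hold with $\eta$ polynomial in $\eps$?
\end{quest}

\subsection{The constant}
The constant $C$ in Theorem~\ref{thm:upper} is very large, mainly because Proposition~\ref{prop:stab} relies on the regularity lemma. Let $f_k(\delta)$ be the supremum of all $d$ for which there are arbitrarily large admissible hypergraphs having density at least $d$ on every set that contains a $\delta$-fraction of the vertices. We have shown that $(f_k(\delta)-d_k)\log^2(1/\delta)$ lies between two positive constants for $0<\delta\le1/3$. It would be interesting to know whether it converges as $\delta\to0$.

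\end{document}
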